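\documentclass[preprint]{imsart}

\RequirePackage{amsthm,amsmath,amsfonts,amssymb}
\RequirePackage[numbers]{natbib}
\RequirePackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{frontmatter}
\title{Order-invariant predictive inference\\without a likelihood or a prior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\runtitle{Order-invariant predictive inference}

\begin{abstract}
Let $\sigma_n$ be the conditional distribution of $X_{n+1}$ given $X_1,\ldots,X_n$. If $(X_n)$ is exchangeable, then: (i) $(\sigma_n)$ is a martingale; (ii) $\sigma_n$ does not depend on the order of the data. We determine what replaces the likelihood and the prior when only (i)-(ii) are required. First, a smooth estimator of the data distribution, on a compact space, is the large sample limit of a rule satisfying (i)-(ii) if and only if it is defined by an unbiased estimating equation. The rule can be taken within $O(\log n/n)$ of the estimator, in total variation and uniformly in the data, and its credible intervals are asymptotically exact under the model. Second, on a standard Borel space, the laws generated by rules satisfying (i)-(ii) and lying within relative error $O(1/n)$ of a Dirichlet rule are in one-to-one correspondence with the bounded measurable vector fields on the space of probability measures. Such a law comes from a prior if and only if its field is a gradient.
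\end{abstract}

\begin{keyword}[class=MSC2020]
\kwd[Primary ]{62F15}
\kwd{60G09}
\kwd{60G25}
\kwd[; secondary ]{62M20}
\end{keyword}

\begin{keyword}
\kwd{Conditional identity in distribution}
\kwd{Dirichlet sequence}
\kwd{Estimating equation}
\kwd{Exchangeability}
\kwd{Martingale posterior}
\kwd{Predictive distribution}
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{intro}

A forecaster observes $X_1,X_2,\ldots$, with values in a measurable space $(S,\cB)$, and announces at each step a probability distribution for the next observation. In the terminology of Dubins and Savage \cite{DS}, she selects a {\em strategy}. This is a sequence $\sigma=(\sigma_n:n\ge 0)$, where $\sigma_n(x)$ is a probability measure on $\cB$ depending measurably on $x\in S^n$. By the Ionescu-Tulcea theorem, $\sigma$ determines a law $P_\sigma$ for the whole sequence.

When the data are a random sample, two requirements on $\sigma$ are natural.

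\begin{itemize}
\item[(i)] {\em Coherence.} For all $n\ge 0$ and $x\in S^n$,
\begin{gather}\label{coh}
\sigma_n(x)=\int\sigma_{n+1}(x,y)\,\sigma_n(x)(dy).
\end{gather}
\item[(ii)] {\em Symmetry.} $\sigma_n(x)$ is invariant under permutations of $x_1,\ldots,x_n$.
\end{itemize}

Condition (i) says that the forecaster does not expect her own forecasts to drift. It makes $(X_n)$ conditionally identically distributed (c.i.d.) in the sense of \cite{BPR2004}, \cite{K}. Condition (ii) says that the forecast depends on the sample and not on the way it was listed. Up to null sets, the posterior predictive distributions of any prior satisfy both. This paper is about the other solutions of (i)-(ii).

\subsection{Motivations}

Berti, Dreassi, Leisen, Pratelli and Rigo \cite{BDLPR}, continuing \cite{BDPR}, propose to dispense with the prior and to assign directly a strategy satisfying (i). The martingale posteriors of Fong, Holmes and Walker \cite{FHW} rest on the same condition; see \cite{STS} and \cite{FP} for reviews. The non-exchangeable strategies in common use, however, give up one of (i) and (ii).

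\begin{itemize}
\item The recursive strategies of \cite{BDLPR}, \cite{BDPR} and the copula updates of \cite{HMW} are coherent, but generally depend on the order of the data; see the discussion in \cite{DLPR}.

\item Plug-in strategies, which predict by a fitted distribution, are symmetric whenever the estimator is, but are generally not coherent. They have been studied through weaker properties, such as convergence of the predictives \cite{GLPR}, a martingale property of the parameter alone \cite{FY}, or an approximate form of \eqref{coh} \cite{BC}. Similarly, some neural sequence models enforce (ii) without ensuring (i); see \cite{MLYGN}.

\item Generalized posteriors \cite{BHW} replace the likelihood by a loss function. They are symmetric, but their construction does not enforce \eqref{coh}.
\end{itemize}

One may suspect that (i)-(ii) together lead back to exchangeability, and hence to a prior. By \cite[Th. 3.1]{FLR}, exchangeability amounts to (ii) plus symmetry of the conditional law of $(X_{n+1},X_{n+2})$ given the past, while (i) says that this law has equal marginals. The suspicion is thus correct for binary data. It is also correct for balanced measure-valued P\'olya urns \cite{CSS}. It is false in general, as Example \ref{gauss} shows. This raises two questions.

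\begin{itemize}
\item A Bayesian learns, in the long run, the best fit to the data in the sense of likelihood \cite{Berk}. What can be learned under (i)-(ii)?

\item Bayesians with the same long run behavior differ by their priors. What plays the role of the prior under (i)-(ii)?
\end{itemize}

\subsection{Our contribution}

Let $\cP$ be the set of probability measures on $\cB$ and $\mu_n(x)=(1/n)\sum_{i=1}^n\delta_{x_i}$ the empirical measure. An {\em estimator} is a map $\Phi:\cP\rightarrow\cP$, where $\Phi(\mu_n(x))$ is the distribution fitted to the data $x$.

Theorem \ref{main1} answers the first question for all smooth estimators on a compact space. If a coherent strategy merges with $\Phi(\mu_n)$, then $\Phi$ is defined by an unbiased estimating equation. Conversely, for every such $\Phi$ there is a strategy which satisfies (i)-(ii) exactly and such that
\begin{gather*}
\sup_{x\in S^n}\,\norm{\sigma_n(x)-\Phi(\mu_n(x))}=O(\log n/n)
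\end{gather*}
in total variation. The error cannot always be reduced to $O(1/n)$ (Theorem \ref{sharp}). Under the model, the credible intervals of $\sigma$ have asymptotically exact coverage, whether or not $\Phi$ is efficient (Theorem \ref{bvm}).

Theorem \ref{main2} answers the second question in the nonparametric setting. Let $\beta$ be the strategy of a Dirichlet sequence with total mass $c$, and let $\mu=\lim_n\mu_n$. Up to null sets, the solutions of (i)-(ii) with $d\sigma_n/d\beta_n=e^{O(1/n)}$ are exactly the solutions of
\begin{gather*}
\sigma_n(A)=\beta_n(A)+\frac{1}{n+c}\,E_{P_\sigma}\Bigl\{\int_As(\mu,y)\,\mu(dy)\,\Big|\,X_1,\ldots,X_n\Bigr\},
\end{gather*}
where $s$ is a bounded measurable vector field on $\cP$. Each field gives one law, and the law determines the field. No smoothness is assumed. The law is exchangeable if and only if $s$ is the gradient of a function $U$, and then the prior has density proportional to $e^U$ with respect to the Dirichlet process.

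Thus, estimating equations replace likelihoods and vector fields replace priors. Unlike those of \cite{BDLPR}, our strategies are generally not in closed form. They are limits of convergent iterations.

Some ingredients come from earlier work. The idea of assigning $\sigma_N$ for large $N$ and then going backwards is due to Hahn; see \cite[Sect. 2.5]{FHW}. Combining an accurate approximate solution with stability of the linearized equation is a standard method in numerical analysis \cite{Strang}. The difficulty here is that an error made at time $N$ may be multiplied by $N/n$ at time $n$. Hence, $\sigma_N$ must be correct beyond order $1/N$ and must still be a probability measure. Condition (b) of Theorem \ref{main1} is akin to the notion of sunny retraction \cite{Reich}. The integration by parts formula of Section \ref{dir} is familiar from the reversibility problem for Fleming-Viot processes; see \cite{Handa}, \cite{LSY}.

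\section{Preliminaries}

\subsection{Further notation}

Throughout, $S$ is a Borel subset of a Polish space, $\cB$ its Borel $\sigma$-field, and $\cP$ carries the topology of weak convergence. The $X_n$ are the coordinates on $S^\infty$ and $\cF_n=\sigma(X_1,\ldots,X_n)$. We denote by $\cM$ the Banach space of finite signed measures on $\cB$, with norm $\norm{\omega}=\abs{\omega}(S)$, and we let $\cM_0=\{\omega\in\cM:\omega(S)=0\}$. We write $\omega(g)=\int g\,d\omega$. The letter $C$ stands for a constant which may change from line to line.

For $x\in S^n$, let $P_\sigma^x$ be the law of the future observations generated by $\sigma$ starting from $x$. The corresponding expectation is $E_\sigma^x$, or simply $E^x$. Inside $E^x$, a function on $S^k$, such as $\sigma_k$ or $\mu_k$, is evaluated at $x$ followed by the first $k-n$ future observations.

For a point of $S^\infty$, we let $\mu$ be the weak limit of $\mu_n$ if it exists, and a fixed element of $\cP$ otherwise. Thus, $\mu$ is invariant under shifts and finite permutations.

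\subsection{Conditional identity in distribution}

A law $P$ on $S^\infty$ is c.i.d. if $P(X_k\in\cdot\mid\cF_n)=P(X_{n+1}\in\cdot\mid\cF_n)$ a.s. whenever $k>n\ge 0$. We use two known facts. First, $P_\sigma$ is c.i.d. if and only if \eqref{coh} holds for all $n$ and $P_\sigma$-almost all $x$; see \cite[Th. 3.1]{BPR2012}. Second, if $P_\sigma$ is c.i.d. and $g$ is bounded and measurable, then
\begin{gather}\label{cid}
\sigma_n(g)=E_{P_\sigma}\bigl\{\mu(g)\mid\cF_n\bigr\}\longrightarrow\mu(g)\quad\text{a.s.;}
\end{gather}
see \cite{BPR2004} and \cite[Sect. 2]{BDLPR}. If $\sigma$ is coherent, each $P_\sigma^x$ is c.i.d. The law of $\mu$ under $P_\sigma^x$ is then the {\em martingale posterior} given $x$.

\begin{ex}\label{gauss}\textbf{(A complex prior sample size).}
Take $S=\mathbb{C}$, $u_0>0$ and $a\in\mathbb{C}$ with positive real part. Let $\sigma_n(x)$ be the circular Gaussian law with mean $m_n$ and variance $u_n$, where
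\begin{gather*}
m_n=\frac{x_1+\ldots+x_n}{n+a}\quad\text{and}\quad u_{n+1}=u_n\,\bigl(1-\abs{n+1+a}^{-2}\bigr).
\end{gather*}
Clearly, $\sigma$ is symmetric. Since $m_{n+1}=m_n+(x_{n+1}-m_n)/(n+1+a)$, the right-hand side of \eqref{coh} is Gaussian with mean $m_n$ and variance $u_n\abs{n+1+a}^{-2}+u_{n+1}=u_n$. Hence, $\sigma$ is coherent. For real $a$, this is the conjugate normal model. Otherwise, $E(X_2\overline{X_1})=u_0/(1+a)$ is not real, so that $P_\sigma$ is not exchangeable.
\end{ex}

\subsection{Regular estimators}

Suppose $S$ is compact. Say that $\Phi:\cP\rightarrow\cP$ is {\em regular} if it has continuous von Mises derivatives of all orders. This means that there are continuous maps $\Phi_j:\cP\times S^j\rightarrow\cM$, with $\Phi_0=\Phi$, such that
\begin{gather*}
\Phi_j(p',z)-\Phi_j(p,z)=\int_0^1\int\Phi_{j+1}\bigl(p+t(p'-p),z,y\bigr)\,(p'-p)(dy)\,dt
\end{gather*}
for all $j\ge 0$, $p,p'\in\cP$ and $z\in S^j$. If $S$ is finite, every $C^\infty$ map of the simplex into itself is regular.

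For $j\ge 1$, integration of $\Phi_j(p,\cdot)$ against $\omega_1\otimes\ldots\otimes\omega_j$ defines the derivative $D^j\Phi(p)$, a symmetric multilinear map from $\cM_0^j$ into $\cM_0$. As $\cP\times S^j$ is compact, $p\mapsto D^j\Phi(p)$ is bounded and continuous in operator norm. Being an integral operator, $D^j\Phi(p)$ commutes with mixtures in each argument. We let
\begin{gather*}
T(p)=D\Phi(p)\quad\text{and}\quad\cQ=\Phi(\cP),
\end{gather*}
and we call $\cQ$ the {\em model}. The operator $T(p)$ is compact, because $\Phi_1(p,S)$ is a compact subset of $\cM$.

A map from $\cP$ into a Banach space is called {\em smooth} if it has bounded derivatives of all orders with respect to $\norm{\cdot}$. Regular estimators are smooth. We use the chain rule, and Taylor's formula along segments of $\cP$, without further mention.

\section{Predictions via estimating equations}\label{est}

In this section, $S$ is compact and $\Phi$ is a regular estimator. Say that a strategy $\sigma$ {\em learns} $\Phi$ if
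\begin{gather*}
\lim_n\,\sup_{x\in S^n}\,\abs{\sigma_n(x)(g)-\Phi(\mu_n(x))(g)}=0\quad\text{for each }g\in C(S).
\end{gather*}

\begin{thm}\label{main1}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] Some coherent strategy learns $\Phi$.
\item[(b)] $\Phi\bigl(tp+(1-t)\Phi(p)\bigr)=\Phi(p)$ for all $p\in\cP$ and $t\in[0,1]$.
\item[(c)] There are an integer $r$ and continuous functions $\psi_q:S\rightarrow\mathbb{R}^r$, $q\in\cQ$, such that $q(\psi_q)=0$ and
\begin{gather*}
\Phi(p)=q\quad\Leftrightarrow\quad p(\psi_q)=0\qquad\text{for all }p\in\cP\text{ and }q\in\cQ.
\end{gather*}
\item[(d)] There is a coherent and symmetric strategy $\sigma$ such that
\begin{gather*}
\sup_{x\in S^n}\,\norm{\sigma_n(x)-\Phi(\mu_n(x))}=O(\log n/n).
\end{gather*}
\end{itemize}
\end{thm}

The main point is (b) $\Rightarrow$ (d). We build a signed approximate solution of \eqref{coh}, show that it is nearly positive, and then correct it through a stability estimate. {\em Condition (b) is assumed in Lemmas \ref{ident}-\ref{stab}.} Given $p\in\cP$ and $t\in[0,1]$, we write
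\begin{gather*}
q=\Phi(p),\qquad p_t=tp+(1-t)q,\qquad R_t(p)=tI+(1-t)T(p).
\end{gather*}
All $O(\cdot)$ terms are uniform in $p$.

\begin{lem}\label{ident}
For all $p\in\cP$ and $t\in[0,1]$,
\begin{gather}
T(p)(p-q)=0,\label{id1}\\
R_t(p)\,T(p_t)=T(p).\label{id2}
\end{gather}
In particular, $T(p)T(q)=T(p)$. Moreover, the operators $T(q)$, $q\in\cQ$, are projections of rank at most $r$, for some integer $r$.
\end{lem}

\begin{proof}
Differentiating $\Phi(p_t)=\Phi(p)$ in $t$, at $t=1$, gives \eqref{id1}. Differentiating in $p$ gives $T(p_t)R_t(p)=T(p)$, whence
\begin{gather*}
\bigl(I-(1-t)T(p_t)\bigr)R_t(p)=tI.
\end{gather*}
For $t>0$, therefore, $R_t(p)$ is injective, and it is invertible by the Fredholm alternative. Thus $T(p_t)=T(p)R_t(p)^{-1}$, and \eqref{id2} follows since $R_t(p)$ commutes with $T(p)$. The case $t=0$ follows by continuity and reads $T(p)T(q)=T(p)$. As $\Phi(q)=q$, the operator $T(q)$ is a compact projection and has finite rank. The rank is locally constant, since projections at distance less than 1 have equal rank, and $\cQ$ is compact.
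\end{proof}

Next, define
\begin{gather*}
h(p)=\frac12\int D^2\Phi(p)[\delta_y-p,\delta_y-p]\,q(dy),\qquad v(p)=T(p)\,h(q),\\
B_n(p)=\int_0^1\bigl\{R_t(p)h(p_t)-v(p)\bigr\}\,\frac{dt}{t}\,-\,v(p)\log n,\qquad\alpha_n(p)=\Phi(p)+\frac{B_n(p)}{n}.
\end{gather*}
The maps $h$ and $v$ are smooth and weakly continuous. If $G(t,p)=R_t(p)h(p_t)$, then $G(0,p)=v(p)$, so that the integral in $B_n$ equals $\int_0^1\int_0^1(\partial_tG)(ut,p)\,du\,dt$. Hence, $B_n$ is smooth, and $B_n$ and each of its derivatives are $O(\log n)$. By dominated convergence, $B_n$ is also weakly continuous. Note that $\alpha_n(p)$ is a signed measure of total mass 1.

\begin{lem}\label{approx}
Let $p^y=(np+\delta_y)/(n+1)$. For $n\ge 2$ and $\omega\in\cM_0$,
\begin{gather}
\Bigl\lVert\int\alpha_{n+1}(p^y)\,\alpha_n(p)(dy)-\alpha_n(p)\Bigr\rVert\le C\,\frac{\log^2n}{n^3},\label{defect}\\
\Bigl\lVert\int\alpha_{n+1}(p^y)\,\omega(dy)-\frac{T(p)\,\omega}{n}\Bigr\rVert\le C\,\frac{\log n}{n^2}\,\norm{\omega}.\label{lin}
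\end{gather}
\end{lem}

\begin{proof}
We have $(p_u)_t=p_{ut}$. By \eqref{id2}, $R_u(p)R_t(p_u)=R_{ut}(p)$ and $R_u(p)v(p_u)=v(p)$. Therefore,
\begin{gather*}
R_u(p)B_n(p_u)=\int_0^u\bigl\{R_t(p)h(p_t)-v(p)\bigr\}\,\frac{dt}{t}\,-\,v(p)\log n.
\end{gather*}
Differentiating at $u=1$, and omitting the argument $p$, one obtains
\begin{gather}\label{transport}
(I-T)B_n+DB_n[p-q]=h-v.
\end{gather}
On the other hand, with $\xi=\delta_y-p$, Taylor's formula gives
\begin{gather*}
\alpha_{n+1}(p^y)=\alpha_n+\frac{T\xi}{n+1}+\frac{\frac12D^2\Phi[\xi,\xi]+DB_n[\xi]-B_n-v}{n^2}+O\Bigl(\frac{\log n}{n^3}\Bigr).
\end{gather*}
Integration against $\omega$ yields \eqref{lin}. By \eqref{id1}, $T(\alpha_n-p)=TB_n/n$. Thus, integration against $\alpha_n(p)$ shows that the measure in \eqref{defect} is
\begin{gather*}
n^{-2}\bigl\{TB_n+h+DB_n[q-p]-B_n-v\bigr\}+O(n^{-3}\log^2n),
\end{gather*}
and the term in braces vanishes by \eqref{transport}.
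\end{proof}

The measure $\alpha_n(p)$ need not be positive, since $q$ may give little or no mass to sets charged by $B_n(p)$. Its negative part, however, is of smaller order than $1/n$. From now on, $\gamma=1/300$.

\begin{lem}\label{pos}
$\dist(\alpha_n(p),\cP)\le C\,n^{-1-3\gamma}$ for all $n\ge 2$ and $p\in\cP$.
\end{lem}

\begin{proof}
We first prove that
\begin{gather}\label{inward}
\dist(q+\epsilon\,\omega,\cP)\le C\,\epsilon^{1+a}\quad\text{for all }\epsilon>0,
\end{gather}
with $a=1/40$ if $\omega=h(p_t)$ or $\omega=-v(q)$, and with $a=1/80$ if $\omega=T(p)h(p_t)$ or $\omega=-v(p)$. These measures are uniformly bounded. Hence, only small $\epsilon$ matter, and \eqref{inward} remains true if $a$ is decreased.

\vspace{0.2cm}

{\em Step 1: $\omega=h(p_t)$.} By \eqref{id1} at the point $p_t$,
\begin{gather*}
\int\Phi\bigl(p_t+\sqrt{\epsilon}\,(\delta_y-p_t)\bigr)\,q(dy)=q+\epsilon\,h(p_t)+O(\epsilon^{3/2}),
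\end{gather*}
and the left-hand side belongs to $\cP$.

\vspace{0.2cm}

{\em Step 2: $\omega=-v(q)$.} In this step, $T=T(q)$, $J=I-T$ and $H=D^2\Phi(q)$. By (b), for each $p'\in\cP$, the first two derivatives of $\Phi$ at $p'$ vanish in the direction $p'-\Phi(p')$. Take $p'=q+u\xi$ with $\xi\in\cP-q$, so that
\begin{gather*}
p'-\Phi(p')=uJ\xi-\tfrac12u^2H[\xi,\xi]+O(u^3).
\end{gather*}
Comparing the terms of order $u^2$, one obtains
\begin{gather*}
\tfrac12\,TH[\xi,\xi]=H[\xi,J\xi]\quad\text{and}\quad H[J\xi,J\xi]=0.
\end{gather*}
The second identity extends to all $\xi\in\cM_0$ by polarization, because $\cP-q$ is convex and spans $\cM_0$. With $\xi_y=\delta_y-q$, it follows that
\begin{gather}\label{vq}
v(q)=\int H[\xi_y,J\xi_y]\,q(dy)=\int H[T\xi_y,J\xi_y]\,q(dy).
\end{gather}

Write $T\xi_y=\sum_jg_j(y)\,e_j$, where $(e_j)$ is a basis of the range of $T$. Then $q(g_j)=0$. Starting from an Auerbach basis and making an orthogonal change of coordinates, we can assume that $\norm{e_j}$ and $\sup\abs{g_j}$ are bounded uniformly in $q$, and that $q(g_ig_j)=0$ for $i\ne j$. Let $\lambda_j=q(g_j^2)$, and let $g_jq$ be the measure with density $g_j$ with respect to $q$. Then $T(g_jq)=\lambda_je_j$, and \eqref{vq} becomes
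\begin{gather*}
v(q)=\sum_jz_j,\quad\text{where}\quad z_j=H[e_j,\zeta_j]\quad\text{and}\quad\zeta_j=J(g_jq)=g_jq-\lambda_je_j.
\end{gather*}
There are at most $r$ terms and $\dist(\cdot,\cP)$ is convex. So, it suffices to prove \eqref{inward} for $\omega=-z_j$. We drop the index $j$ and note that
\begin{gather*}
\norm{z}\le C\sqrt{\lambda},\qquad H[\zeta,\zeta]=0,\qquad H[gq,\zeta]=\lambda z.
\end{gather*}

If $\lambda\le\epsilon^{1/20}$, then $\norm{\epsilon z}\le C\epsilon^{1+1/40}$ and we are done. Otherwise, let $\eta=\epsilon^{2/5}$ and $\kappa=-\epsilon/(\eta\lambda)$, so that $\abs{\kappa}\le\epsilon^{11/20}$. For small $\epsilon$, the measures $q\pm4\eta\,gq$ are in $\cP$, and
\begin{gather*}
0\le\Phi(q\pm4\eta\,gq)=q\pm4\eta\lambda e+O(\eta^2).
\end{gather*}
Let $e'$ be $\lambda e$ truncated between $-q/(4\eta)$ and $q/(4\eta)$. The last display implies $\norm{e'-\lambda e}\le C\eta$, and in particular $\abs{e'(S)}\le C\eta$. Define
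\begin{gather*}
\chi=\eta\,\bigl(gq-e'+e'(S)\,q\bigr)+\kappa\,gq=\eta\,\zeta+\kappa\,gq+O(\eta^2).
\end{gather*}
Then $\chi(S)=0$ and, for small $\epsilon$, $\abs{\chi}\le q$. Thus $q\pm\chi\in\cP$, and $\cP$ contains
\begin{gather*}
\frac{\Phi(q+\chi)+\Phi(q-\chi)}{2}=q+\frac12H[\chi,\chi]+O(\eta^3)\\
=q+\eta\kappa\lambda z+O(\eta^3+\kappa^2)=q-\epsilon z+O(\epsilon^{11/10}).
\end{gather*}

\vspace{0.2cm}

{\em Step 3: the other two cases.} Let $\omega$ be as in Step 1 or Step 2. Take $q'\in\cP$ with $q'=q+\epsilon\omega+O(\epsilon^{1+1/40})$. Expanding around $p_{1-\epsilon}$,
\begin{gather*}
\Phi\bigl((1-\epsilon)p+\epsilon q'\bigr)=q+\epsilon\,T(p_{1-\epsilon})(q'-q)+O(\epsilon^4)=q+\epsilon^2\,T(p)\omega+O(\epsilon^{2+1/40}).
\end{gather*}
Hence, $T(p)\omega$ satisfies \eqref{inward} with $a=1/80$. This covers both cases, since $T(p)v(q)=v(p)$.

\vspace{0.2cm}

Finally, the interval $(0,1/n)$ contributes $O(1/n)$ to the integral defining $B_n$. Therefore,
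\begin{gather*}
\alpha_n(p)=q+\frac1n\int_{1/n}^1\bigl\{t\,h(p_t)+(1-t)\,T(p)h(p_t)-2v(p)\bigr\}\,\frac{dt}{t}+O(n^{-2}).
\end{gather*}
Up to $O(n^{-2})$, this is a mixture of measures $q+\epsilon\omega$, with $\epsilon=3\log n/n$ and $\omega$ as in \eqref{inward}. By convexity, $\dist(\alpha_n(p),\cP)\le C(\log n/n)^{1+1/80}$, and $3\gamma<1/80$.
\end{proof}

We turn to stability. In the next two lemmas, $n<N$, and $E^x$ refers to probability kernels $\sigma_n,\ldots,\sigma_{N-1}$ such that
\begin{gather}\label{close}
\norm{\sigma_k(x)-\Phi(\mu_k(x))}\le k^{-1/2}\quad\text{for all }n\le k<N\text{ and }x\in S^k.
\end{gather}

\begin{lem}\label{lln}
Let $G$ be a continuous map from $\cP$ into a Banach space. For $x\in S^n$, let $p=\mu_n(x)$. Then
\begin{gather*}
\max_{n\le k\le N}E^x\,\norm{G(\mu_k)-G(p_{n/k})}\longrightarrow 0\quad\text{as }n\rightarrow\infty,
\end{gather*}
uniformly in $x$, $N$ and the kernels satisfying \eqref{close}.
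\end{lem}

\begin{proof}
Let $g\in C(S)$ with $\abs{g}\le 1$. The increments of $\Phi(\mu_k)(g)$ are $O(1/k)$. By \eqref{id1}, their conditional means are
\begin{gather*}
\frac{\bigl\{T(\mu_k)(\sigma_k-\Phi(\mu_k))\bigr\}(g)}{k+1}+O(k^{-2})=O(k^{-3/2}).
\end{gather*}
Doob's decomposition and \eqref{close} give $E^x\abs{\sigma_k(g)-q(g)}\le Cn^{-1/2}$ for $n\le k<N$. Since
\begin{gather*}
\mu_k(g)-p_{n/k}(g)=\frac1k\sum_{j=n}^{k-1}\bigl\{g(X_{j+1})-\sigma_j(g)\bigr\}+\frac1k\sum_{j=n}^{k-1}\bigl\{\sigma_j(g)-q(g)\bigr\},
\end{gather*}
one obtains $E^x\abs{\mu_k(g)-p_{n/k}(g)}\le Cn^{-1/2}$. The same bound follows for the metric $\sum_i2^{-i}\abs{\mu_k(g_i)-p_{n/k}(g_i)}$, where $(g_i)$ is dense in the unit ball of $C(S)$. As $G$ is bounded and uniformly continuous for this metric, the proof is complete.
\end{proof}

\begin{lem}\label{stab}
There are $n_1$ and $C$, depending only on $\Phi$, with the following property. Assume \eqref{close} with $n\ge n_1$. For $n\le k\le N$, let $\Delta_k:S^k\rightarrow\cM_0$ be a kernel with $a_k:=\sup_x\norm{\Delta_k(x)}<\infty$. For $k<N$, let
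\begin{gather*}
\rho_k(x)=\Delta_k(x)-\int\Delta_{k+1}(x,y)\,\sigma_k(x)(dy)-\frac{T(\mu_k(x))\,\Delta_k(x)}{k},
\end{gather*}
and suppose $\sup_x\norm{\rho_k(x)}\le k^{-1-\gamma}a_k+b_k$ for some $b_k\ge 0$. Then,
\begin{gather*}
a_n\le C\,\Bigl\{(N/n)^{1+\gamma}a_N+\sum_{k=n}^{N-1}(k/n)^{1+\gamma}\,b_k\Bigr\}.
\end{gather*}
\end{lem}

\begin{proof}
Let $L=1+\sup_p\norm{T(p)}$. Fix an integer $\Lambda\ge 2$ and let $m=\min(\Lambda n,N)$. For $x\in S^n$, let $p=\mu_n(x)$ and
\begin{gather*}
U_k=I+\frac{k-n}{n}\,T(p)=\frac kn\,R_{n/k}(p),\qquad n\le k\le m.
\end{gather*}
Then $\norm{U_k}\le L\Lambda$ and, by \eqref{id2}, $U_{k+1}-U_k=T(p)/n=U_kT(p_{n/k})/k$. Hence,
\begin{gather*}
U_kE^x\Delta_k-U_{k+1}E^x\Delta_{k+1}=U_{k+1}E^x\rho_k+\frac1k\,E^x\Bigl\{\bigl(U_{k+1}T(\mu_k)-U_kT(p_{n/k})\bigr)\Delta_k\Bigr\}.
\end{gather*}
Sum over $k$ and apply Lemma \ref{lln} with $G=T$. This gives
\begin{gather}\label{block}
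\Delta_n(x)=U_mE^x\Delta_m+\sum_{k=n}^{m-1}U_{k+1}E^x\rho_k+o(1)\max_{n\le k\le m}a_k,
\end{gather}
where $o(1)\rightarrow 0$ uniformly as $n\rightarrow\infty$, for fixed $\Lambda$.

The assumption on $\rho_k$ implies $a_k\le a_{k+1}+La_k/k+b_k$. For $n\ge 2L$, it follows that $\max_{n\le k\le m}a_k\le C_\Lambda\,(a_m+\sum_{k=n}^{m-1}b_k)$. Now choose $\Lambda$ with $\Lambda^\gamma\ge 2L$. Since $\sum_{k\ge n}k^{-1-\gamma}\rightarrow 0$, relation \eqref{block} yields, for $n$ large enough,
\begin{gather*}
a_n\le\bigl(L\Lambda+o(1)\bigr)\Bigl(a_m+\sum_{k=n}^{m-1}b_k\Bigr)\le\Lambda^{1+\gamma}\Bigl(a_m+\sum_{k=n}^{m-1}b_k\Bigr).
\end{gather*}
Iterating this inequality along $n,\Lambda n,\Lambda^2n,\ldots$ proves the lemma with $C=\Lambda^{1+\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
\textbf{(b) $\Rightarrow$ (d).} For $x\in S^k$, write $\alpha_k(x)$ for $\alpha_k(\mu_k(x))$. Let $n_0\ge n_1$ be large, depending only on $\Phi$, and let $N>n_0$. Define $\sigma_N^N(x)$ as the normalized positive part of $\alpha_N(x)$. It is symmetric and norm continuous in $x$, and Lemma \ref{pos} gives $\norm{\sigma_N^N-\alpha_N}\le CN^{-1-3\gamma}$.

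By backward induction, we define symmetric and norm continuous maps $\sigma_n^N:S^n\rightarrow\cP$, $n_0\le n<N$, which satisfy \eqref{coh} and
\begin{gather}\label{boot}
\sup_x\,\norm{\sigma_n^N(x)-\alpha_n(x)}\le n^{-1-2\gamma}.
\end{gather}
Note that \eqref{boot} holds for $n=N$. Suppose the construction has been made for all indices larger than $n$. Then,
\begin{gather*}
\norm{\sigma_{n+1}^N(x,y)-\Phi(\mu_n(x))}\le C\log n/n\le n^{-1/2}\le 1/2\quad\text{for all }x,\,y.
\end{gather*}
Hence, $\tau\mapsto\int\sigma_{n+1}^N(x,y)\,\tau(dy)$ is a contraction of $(\cP,\norm{\cdot})$ with constant $1/2$. Let $\sigma_n^N(x)$ be its fixed point. It is symmetric and continuous in $x$, and it satisfies \eqref{coh} and \eqref{close}.

Let $\Delta_k=\sigma_k^N-\alpha_k$. By \eqref{defect}, for $n\le k<N$,
\begin{gather*}
\Delta_k(x)=\int\Delta_{k+1}(x,y)\,\sigma_k^N(x)(dy)+\int\alpha_{k+1}(x,y)\,\Delta_k(x)(dy)+O(k^{-2-3\gamma}).
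\end{gather*}
Because of \eqref{lin}, Lemma \ref{stab} applies with $b_k=Ck^{-2-3\gamma}$. It gives $a_n\le Cn^{-1-3\gamma}$, where $C$ does not depend on $n$, $n_0$ or $N$. This proves \eqref{boot} if $n_0$ is large, and completes the induction.

Next, take $N'>N$ and let $\Delta_k=\sigma_k^N-\sigma_k^{N'}$ for $n_0\le k\le N$. For $k<N$,
\begin{gather*}
\Delta_k(x)=\int\Delta_{k+1}(x,y)\,\sigma_k^N(x)(dy)+\int\sigma_{k+1}^{N'}(x,y)\,\Delta_k(x)(dy).
\end{gather*}
By \eqref{lin} and \eqref{boot}, Lemma \ref{stab} now applies with $b_k=0$. Thus,
\begin{gather*}
\sup_x\,\norm{\sigma_n^N(x)-\sigma_n^{N'}(x)}\le C\,(N/n)^{1+\gamma}N^{-1-2\gamma}\le CN^{-\gamma}.
\end{gather*}
So, for each $n\ge n_0$, $\sigma_n^N$ converges uniformly to some $\sigma_n^*$ as $N\rightarrow\infty$. The limit is symmetric and satisfies \eqref{coh} and \eqref{boot}. To conclude, fix $z\in S^{n_0}$ and define
\begin{gather*}
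\sigma_n(x)=\sigma_{n+n_0}^*(z,x)\quad\text{for all }n\ge 0\text{ and }x\in S^n.
\end{gather*}
This strategy is coherent and symmetric. It satisfies (d), since $B_n=O(\log n)$ and $\norm{\mu_{n+n_0}(z,x)-\mu_n(x)}\le 2n_0/n$.

\vspace{0.2cm}

\textbf{(d) $\Rightarrow$ (a).} This is obvious.

\vspace{0.2cm}

\textbf{(a) $\Rightarrow$ (b).} Fix $g\in C(S)$ and let $\Psi(p)=\{T(p)(\Phi(p)-p)\}(g)$. This function is weakly continuous, and Lipschitz with respect to $\norm{\cdot}$. Given $p\in\cP$ and $u\in(0,1)$, take $x=x^{(n)}\in S^n$ with $\mu_n(x)\rightarrow p$, and let $m=\lfloor(1+u)n\rfloor$. Coherence gives $E^x\sigma_m(g)=\sigma_n(x)(g)$. As $\sigma$ learns $\Phi$,
\begin{gather*}
o(1)=E^x\Phi(\mu_m)(g)-\Phi(\mu_n(x))(g)=\sum_{k=n}^{m-1}\frac{E^x\bigl\{T(\mu_k)(\sigma_k-\mu_k)\bigr\}(g)}{k+1}+O(1/n).
\end{gather*}
The functions $y\mapsto\Phi_1(p',y)(g)$, $p'\in\cP$, form a compact subset of $C(S)$. Hence, replacing $\sigma_k$ by $\Phi(\mu_k)$ changes the sum by $o(1)$. Since $\norm{\mu_k-\mu_n}\le 2u$, the sum equals $\{\Psi(p)+O(u)\}\log(1+u)+o(1)$. Letting $n\rightarrow\infty$ and then $u\rightarrow 0$, one obtains $\Psi(p)=0$. Thus, \eqref{id1} holds for all $p$.

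By Picard iteration, the equation
\begin{gather*}
p(u)=e^{-u}p+\int_0^ue^{t-u}\,\Phi(p(t))\,dt,\qquad u\ge 0,
\end{gather*}
has a solution in $\cP$. Its derivative is $\Phi(p(u))-p(u)$, so that $\Phi(p(u))$ is constant by \eqref{id1}. Therefore $p(u)=e^{-u}p+(1-e^{-u})\Phi(p)$. This gives (b) for $t>0$, and the case $t=0$ follows by continuity.

\vspace{0.2cm}

\textbf{(b) $\Leftrightarrow$ (c).} Condition (c) implies (b) by linearity of $p\mapsto p(\psi_q)$. Conversely, assume (b) and fix $q\in\cQ$. Identify the range of $T(q)$ with a subspace of $\mathbb{R}^r$, and let $\psi_q(y)=T(q)(\delta_y-q)$. Then $p(\psi_q)=T(q)(p-q)$, which vanishes if $\Phi(p)=q$, by differentiating (b) at $t=0$.

Suppose now that $p$ is any element of $\cP$ with $T(q)(p-q)=0$. Let $\phi(t)=\Phi(q+t(p-q))-q$, so that $\phi(t)=O(t^2)$. By \eqref{id1},
\begin{gather*}
t\,\phi'(t)=T\bigl(q+t(p-q)\bigr)\,\phi(t).
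\end{gather*}
The projection $T(q)$ has norm at most 1 for the equivalent norm $\norm{\omega}_*=\norm{T(q)\omega}+\norm{\omega-T(q)\omega}$. Hence, $\norm{\phi'(t)}_*\le(C+1/t)\norm{\phi(t)}_*$. By Gronwall's inequality, $\norm{\phi(1)}_*\le e^C\norm{\phi(t)}_*/t\rightarrow 0$ as $t\rightarrow 0$. Thus, $\Phi(p)=q$.
\end{proof}

\begin{ex}\label{mest}\textbf{(M-estimators).}
Let $\Theta\subset\mathbb{R}^r$ be compact and convex. Let $t\mapsto f_t\in\cM$ and $t\mapsto\psi(t,\cdot)\in C(S;\mathbb{R}^r)$ be $C^\infty$ near $\Theta$. Suppose that, for $t\in\Theta$,
\begin{gather*}
f_t\in\cP,\qquad\int\psi(t,y)\,f_t(dy)=0,\qquad u^\top\partial_t\psi(t,y)\,u>0\text{ for all }y\text{ and }u\ne 0.
\end{gather*}
Suppose also that $\int\psi(t,y)\,p(dy)=0$ has a root $\theta(p)\in\Theta$ for each $p\in\cP$. The root is unique, and therefore continuous in $p$. By the implicit function theorem, $\theta$ has the von Mises derivative $-\{p(\partial_t\psi(\theta(p),\cdot))\}^{-1}\psi(\theta(p),y)$, which can be differentiated repeatedly. Thus, $\Phi(p)=f_{\theta(p)}$ is regular. It satisfies (b), and Theorem \ref{main1} gives a coherent and symmetric strategy within $O(\log n/n)$ of $f_{\theta(\mu_n)}$.

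For instance, let $S=\Theta=[0,1]$ and $\psi(t,y)=\phi(t-y)$, where $\phi$ is odd and $C^\infty$ with $\phi'>0$. The choice $\phi(u)=\tanh(u/\epsilon)$ gives a smoothed median. The above conditions hold for the two-point laws
\begin{gather*}
f_t^0=\frac{\phi(1-t)\,\delta_0+\phi(t)\,\delta_1}{\phi(1-t)+\phi(t)}.
\end{gather*}
The equation is also unbiased for the location family $(f_t^1:a<t<1-a)$ generated by any even $C^\infty$ density supported by $[-a,a]$, where $a<1/2$. Gluing $f_t^0$ and $f_t^1$ by a smooth cutoff in $t$, one obtains an admissible model which agrees with the location family on any given compact subset of $(a,1-a)$.
\end{ex}

\begin{ex}\label{hw}\textbf{(An estimator which no prior learns).}
Let $S$ be finite, and let $\pi$ be a prior under which every finite sequence has positive probability. The function
\begin{gather*}
p\mapsto\max\Bigl\{\sum_yp\{y\}\log q\{y\}:q\in\text{supp}(\pi)\Bigr\}
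\end{gather*}
is convex. So, it is differentiable at almost all $p$, and at such $p$ the maximizer is unique. By Laplace's method, as in \cite{Berk}, the posterior concentrates on the maximizer when $\mu_n(x)\rightarrow p$. Hence, if the posterior predictive distributions learn $\Phi$, then $\cQ\subset\text{supp}(\pi)$, and $\Phi(p)$ is the maximum likelihood fit in $\cQ$ for almost all $p$.

Now take $S=\{0,1,2\}$, $\Theta=[0,1]$, $f_t=\text{Binomial}(2,t)$ and $0<\abs{a}<1$. Define
\begin{gather*}
\psi(t,y)=2t-y+a\,\chi(t,y)\quad\text{where}\quad\chi(t,y)=t^2-ty+1_{\{2\}}(y).
\end{gather*}
This function has mean 0 under $f_t$. Moreover, $\partial_t\psi=2+a(2t-y)>0$ and $\psi(0,\cdot)\le 0\le\psi(1,\cdot)$. By Example \ref{mest}, the corresponding $\Phi$ is learned by a coherent and symmetric strategy. It is not learned by any prior as above, since the likelihood equation corresponds to $a=0$.
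\end{ex}

\section{Predictions via vector fields}\label{dir}

In this section, $S$ need not be compact. Fix $\nu\in\cP$ and $c>0$, and let
\begin{gather*}
\beta_n(x)=\frac{c\,\nu+\sum_{i=1}^n\delta_{x_i}}{n+c}.
\end{gather*}
By \cite{BM}, each $P_\beta^x$ is exchangeable, and under it $\mu$ is a Dirichlet process with parameter $(n+c)\beta_n(x)$. Denote by $\Pi$ the law of $\mu$ under $P_\beta$.

Let $\Sigma$ be the class of coherent and symmetric strategies $\sigma$ such that, for some constant $C$,
\begin{gather*}
e^{-C/(n+1)}\,\beta_n(x)\le\sigma_n(x)\le e^{C/(n+1)}\,\beta_n(x)\quad\text{for all }n\ge 0\text{ and }x\in S^n.
\end{gather*}

A {\em field} is a bounded measurable function $s:\cP\times S\rightarrow\mathbb{R}$ such that $\int s(p,y)\,p(dy)=0$ for all $p$. It attaches to each $p\in\cP$ the tangent vector $b(p)\in\cM_0$ given by
\begin{gather*}
b(p)(A)=\int_As(p,y)\,p(dy).
\end{gather*}
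Two fields are {\em equivalent} if they yield the same $b(p)$ for $\Pi$-almost all $p$.

To define gradients, let $f$ be a bounded measurable function on $S$. For $F:\cP\rightarrow\mathbb{R}$, let $\partial_fF(p)$ be the derivative at $t=0$ of $F\bigl(e^{tf}p/p(e^{tf})\bigr)$. In particular, $\partial_f\,p(\phi)=\text{Cov}_p(f,\phi)$. A {\em polynomial} is a linear combination of functions $\prod_{i=1}^np(\phi_i)$, with $n\ge 0$ and $\phi_i$ bounded and measurable. For a finite measure $\pi$ on $\cP$, consider the condition
\begin{gather}\label{ibp}
\int\Bigl\{\partial_fF(p)+\bigl(c\,\nu(f)-c\,p(f)+b(p)(f)\bigr)F(p)\Bigr\}\,\pi(dp)=0
\end{gather}
for all such $f$ and all polynomials $F$. With $s=0$ and $\pi=\Pi$, this is the integration by parts formula for the Dirichlet process, which is reobtained below. With $\pi=e^U\Pi$, it is therefore the weak form of $\partial_fU(p)=b(p)(f)$. Accordingly, $s$ is said to be the {\em gradient} of a measurable function $U:\cP\rightarrow\mathbb{R}$ if $e^U\in L^1(\Pi)$ and \eqref{ibp} holds for $\pi=e^U\Pi$.

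\begin{thm}\label{main2}
\begin{itemize}
\item[(a)] For each field $s$, there is exactly one probability measure $P=P^s$ on $S^\infty$ such that, for all $n\ge 0$ and $A\in\cB$,
\begin{gather}\label{star}
P(X_{n+1}\in A\mid\cF_n)=\beta_n(A)+\frac{E_P\bigl\{b(\mu)(A)\mid\cF_n\bigr\}}{n+c}\quad P\text{-a.s.}
\end{gather}
\item[(b)] The map $s\mapsto P^s$ is a bijection from the equivalence classes of fields onto $\{P_\sigma:\sigma\in\Sigma\}$. Each $P^s$ has the same null sets as $P_\beta$, and the field of $P_\sigma$ is given by
\begin{gather}\label{inverse}
b(\mu)(A)=\lim_n\,(n+c)\,\bigl\{\sigma_n(A)-\beta_n(A)\bigr\}\quad\text{a.s.}
\end{gather}
\item[(c)] $P^s$ is exchangeable if and only if $s$ is the gradient of some $U$. In this case, its prior is proportional to $e^U\Pi$.
\end{itemize}
\end{thm}

The proof relies on an identity and an estimate. For any strategy $\sigma$, let
\begin{gather*}
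M_n(x)=(n+c)\,\bigl\{\sigma_n(x)-\beta_n(x)\bigr\}.
\end{gather*}
Then $(n+1+c)\sigma_{n+1}(x,y)=(n+c)\beta_n(x)+\delta_y+M_{n+1}(x,y)$. Integrating in $y$,
\begin{gather}\label{mart}
(n+1+c)\Bigl\{\int\sigma_{n+1}(x,y)\,\sigma_n(x)(dy)-\sigma_n(x)\Bigr\}\\
=\int M_{n+1}(x,y)\,\sigma_n(x)(dy)-M_n(x).\notag
\end{gather}
So, coherence is equivalent to the martingale property of $(M_n)$.

For the estimate, fix $K>0$ and an integer $n_0\ge 4K$. Let $\cA$ be the set of arrays $g=(g_n:n\ge n_0)$ of measurable functions $g_n:S^n\times S\rightarrow[-2K,2K]$ such that $\int g_n(x,y)\,\beta_n(x)(dy)=0$ for all $x$. It is complete under the supremum distance $\norm{g-g'}_\infty$. Each $g\in\cA$ defines the kernels
\begin{gather*}
\sigma_n^g(x)(dy)=\Bigl(1+\frac{g_n(x,y)}{n+c}\Bigr)\,\beta_n(x)(dy),\qquad n\ge n_0.
\end{gather*}
For $x\in S^n$ and $Y=(Y_1,Y_2,\ldots)\in S^\infty$, let
\begin{gather*}
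Z_g^x(Y)=\prod_{k\ge n}\Bigl(1+\frac{g_k(x,Y_1,\ldots,Y_{k-n+1})}{k+c}\Bigr),
\end{gather*}
with $Z_g^x(Y)=0$ if the product does not converge.

\begin{lem}\label{girs}
Let $g,g'\in\cA$, $n\ge n_0$ and $x\in S^n$. Then $Z_g^x$ is a density of $P_{\sigma^g}^x$ with respect to $P_\beta^x$, and it is a.s. positive. Moreover, if $Y$ has law $Q=P_\beta^x$, or law $Q=P_\beta^{(x,y)}$ for some $y\in S$, then
\begin{gather*}
E_Q\abs{Z_g^x-Z_{g'}^x}\le C_K\,n^{-1/2}\,\norm{g-g'}_\infty,
\end{gather*}
where $C_K$ depends only on $K$.
\end{lem}

\begin{proof}
Let $\ell_k$ and $\ell_k'$ be the logarithms of the factors of index $k$ in $Z_g^x$ and $Z_{g'}^x$, and let $d=\norm{g-g'}_\infty$. All factors lie in $[1/2,3/2]$. Under either choice of $Q$, the conditional law of $Y_{k-n+1}$ given the past is within $2/k$ of $\beta_k(x,Y_1,\ldots,Y_{k-n})$, and the latter centers $g_k$ and $g_k'$. Hence,
\begin{gather*}
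\abs{\ell_k}\le C/k,\qquad\abs{E_Q(\ell_k\mid\text{past})}\le C/k^2,\\
\abs{\ell_k-\ell_k'}\le Cd/k,\qquad\abs{E_Q(\ell_k-\ell_k'\mid\text{past})}\le Cd/k^2.
\end{gather*}
By the first line, $\sum_k\ell_k$ converges a.s. and, by Hoeffding's lemma, the partial products are bounded in $L^2(Q)$ by a constant depending only on $K$. Under $P_\beta^x$, they are the finite dimensional likelihood ratios, and this proves the first claim. By the second line, $\log Z_g^x-\log Z_{g'}^x$ has $L^2(Q)$-norm at most $Cd/\sqrt{n}$. To conclude, use $\abs{z-z'}\le(z+z')\abs{\log z-\log z'}$ and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
\textbf{Existence.} Take $K\ge\sup\abs{s}$, $K>0$, and $n_0\ge 4K$ such that $KC_K/\sqrt{n_0}\le 1/2$. For $g\in\cA$, define
\begin{gather*}
(\Gamma g)_n(x,y)=\int Z_g^x(Y)\,s(\mu(Y),y)\,P_\beta^{(x,y)}(dY).
\end{gather*}
Under $P_\beta^x$, the $Y_i$ are conditionally i.i.d. with law $\mu$. Thus, for measurable $F\ge 0$,
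\begin{gather*}
E_\beta^x\int F(Y,y)\,\mu(dy)=E_\beta^x\,F\bigl((Y_2,Y_3,\ldots),Y_1\bigr)=\int E_\beta^{(x,y)}F(Y,y)\,\beta_n(x)(dy).
\end{gather*}
Together with Lemma \ref{girs}, this gives
\begin{gather}\label{gamma}
\int_A(\Gamma g)_n(x,y)\,\beta_n(x)(dy)=E_{\sigma^g}^x\,b(\mu)(A)\quad\text{for all }A\in\cB.
\end{gather}
By Lemma \ref{girs} again, $\norm{\Gamma g-\Gamma g'}_\infty\le\norm{g-g'}_\infty/2$. As $\norm{\Gamma 0}_\infty\le K$, it follows that $\norm{\Gamma g}_\infty\le 2K$. Taking $A=S$ in \eqref{gamma} then shows that $\Gamma g\in\cA$. Thus, $\Gamma$ is a contraction of $\cA$. It preserves symmetry in $x$, so its fixed point $g$ is symmetric. Let $\sigma_n=\sigma_n^g$ for $n\ge n_0$. Then \eqref{gamma} reads
\begin{gather}\label{every}
M_n(x)=E_\sigma^x\,b(\mu)\quad\text{for all }x\in S^n,
\end{gather}
and \eqref{mart} yields \eqref{coh} for $n\ge n_0$.

For $n<n_0$, we go backwards. Suppose $\sigma_{n+1}$ is symmetric and $\beta_{n+1}/D\le\sigma_{n+1}\le D\beta_{n+1}$ for some constant $D\ge 1$. With $\epsilon=c/(D(c+1))$, one obtains
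\begin{gather*}
\epsilon\,\beta_n(x)\le\sigma_{n+1}(x,y)\le D\,\beta_n(x)+(1-\epsilon)\,\delta_y.
\end{gather*}
Here, the upper bound on $\{y\}$ follows from the lower bound on $S\setminus\{y\}$. By Doeblin's condition, the kernel $y\mapsto\sigma_{n+1}(x,y)$ has a unique invariant probability, which we take as $\sigma_n(x)$. It is the limit of the iterates started from $\nu$, hence measurable and symmetric in $x$. Integrating the last display against $\sigma_n(x)$ gives $\epsilon\beta_n\le\sigma_n\le(D/\epsilon)\beta_n$. After $n_0$ steps, we obtain $\sigma\in\Sigma$. By \eqref{mart}, relation \eqref{every} extends to all $n\ge 0$. Hence, $P_\sigma$ satisfies \eqref{star}.

\vspace{0.2cm}

\textbf{Uniqueness.} Let $P$ satisfy \eqref{star}, and write $P=P_\tau$ for some strategy $\tau$. By \eqref{mart}, $P$ is c.i.d. Since $\abs{b(\mu)}\le K\mu$, relation \eqref{cid} implies $(n+c)\abs{\tau_n-\beta_n}\le K\tau_n$ a.s. For $n\ge n_0$, therefore, $\tau_n\le 2\beta_n$ and $(n+c)\abs{\tau_n-\beta_n}\le 2K\beta_n$ a.s. Let $d\le 4K$ be the least number such that
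\begin{gather*}
(n+c)\,\abs{\tau_n-\sigma_n}\le d\,\beta_n\quad P\text{-a.s. for all }n\ge n_0.
\end{gather*}
Take jointly measurable densities $g_n'$ of $(n+c)(\tau_n-\beta_n)$ with respect to $\beta_n$, and replace them by $g_n$ on the exceptional null sets. This yields $g'\in\cA$ with $\norm{g'-g}_\infty\le d$ and $\tau_n=\sigma_n^{g'}$, $P$-a.s., for all $n\ge n_0$. By \eqref{star} and \eqref{gamma}, $(\Gamma g')_n$ is also, $P$-a.s., a density of $(n+c)(\tau_n-\beta_n)$. Hence $d\le\norm{\Gamma g'-\Gamma g}_\infty\le d/2$, and $d=0$.

Finally, let $n<n_0$ and suppose $\tau_{n+1}=\sigma_{n+1}$ a.s. Since $P$ is c.i.d., $\tau_n(x)$ is invariant for the kernel $y\mapsto\sigma_{n+1}(x,y)$ for almost all $x$. Thus, $\tau_n=\sigma_n$ a.s. This proves $P=P_\sigma$, and hence (a).

\vspace{0.2cm}

\textbf{Proof of (b).} Let $\sigma$ be any element of $\Sigma$. Then $\abs{M_n}\le K\beta_n$ for some $K$ and all $n$. Lemma \ref{girs} applies for large $n$, and $\sigma_n(x)$ is equivalent to $\beta_n(x)$ for all $n$. Hence, $P_\sigma$ and $P_\beta$ have the same null sets. By the existence part, this holds in particular for $P^s$. It follows from (a) that equivalent fields give the same law. Conversely, \eqref{star} and martingale convergence imply \eqref{inverse}, so that the law determines the field up to equivalence.

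It remains to find a field for a given $\sigma\in\Sigma$. Let $\cB_0$ be a countable algebra generating $\cB$. For $A\in\cB_0$, the sequence $M_n(A)$ is a bounded $P_\sigma$-martingale. As $\sigma$ is symmetric, $\limsup_nM_n(A)$ is invariant under finite permutations. By the theorems of de Finetti and Hewitt-Savage, it agrees $P_\beta$-a.s. with a measurable function of $\mu$, say $b(\mu)(A)$. Since $\beta_n(A)\rightarrow\mu(A)$ a.s., for $\Pi$-almost all $p$ the set function $b(p)$ is additive on $\cB_0$ and satisfies $b(p)(S)=0$ and $\abs{b(p)(A)}\le Kp(A)$. Therefore, it extends to a signed measure with a density $s(p,\cdot)$, with respect to $p$, bounded by $K$. The density can be taken jointly measurable, and we let $s(p,\cdot)=0$ for the exceptional $p$. Then $M_n(A)=E_{P_\sigma}\{b(\mu)(A)\mid\cF_n\}$ a.s. for $A\in\cB_0$, and by a monotone class argument for all $A\in\cB$. Thus, $P_\sigma=P^s$.

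\vspace{0.2cm}

\textbf{Proof of (c).} Let $P$ be exchangeable with prior $\pi$, and let $F(p)=\prod_{i=1}^np(\phi_i)$. Conditioning on $\mu$, one sees that the integral in \eqref{ibp} equals
\begin{gather*}
E_P\Bigl\{\prod_{i=1}^n\phi_i(X_i)\,\Bigl((n+c)\beta_n(f)-(n+c)\mu(f)+b(\mu)(f)\Bigr)\Bigr\}.
\end{gather*}
Because of \eqref{cid}, it follows that $P$ satisfies \eqref{star} if and only if $\pi$ satisfies \eqref{ibp}. In particular, \eqref{ibp} holds for $s=0$ and $\pi=\Pi$.

If $s$ is the gradient of $U$, the exchangeable law with prior proportional to $e^U\Pi$ satisfies \eqref{star}. By (a), it is $P^s$. Conversely, suppose $P^s$ is exchangeable. Its prior is the law of $\mu$, which is equivalent to $\Pi$ by (b). So, the prior has the form $e^U\Pi$ and satisfies \eqref{ibp}.
\end{proof}

\begin{ex}\textbf{(Gradients and rotations).}
Let $U(p)=u(p(\phi_1),\ldots,p(\phi_m))$, with $u\in C^1(\mathbb{R}^m)$ and $\phi_i$ bounded and measurable, and let
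\begin{gather*}
s(p,y)=\sum_{i=1}^m\partial_iu\bigl(p(\phi_1),\ldots,p(\phi_m)\bigr)\,\bigl\{\phi_i(y)-p(\phi_i)\bigr\}.
\end{gather*}
By polynomial approximation in $C^1$, the integration by parts formula for $\Pi$ applies to $Fe^U$. Hence, $s$ is the gradient of $U$.

Instead, let $\{A_1,A_2,A_3\}$ be a partition of $S$ with $\nu(A_i)>0$, and let
\begin{gather*}
s(p,y)=f_1(y)\,p(A_2)-f_2(y)\,p(A_1)\quad\text{where }f_i=1_{A_i}.
\end{gather*}
The functions $F_i(p)=c\,\nu(f_i)-c\,p(f_i)+b(p)(f_i)$ are polynomials. Apply \eqref{ibp} to the pairs $(f_2,F_1)$ and $(f_1,F_2)$ and subtract. This gives
\begin{gather*}
0=\int\bigl(\partial_{f_2}F_1-\partial_{f_1}F_2\bigr)\,d\pi=2\int p(A_1)\,p(A_2)\,p(A_3)\,\pi(dp),
\end{gather*}
which is impossible if $\pi$ is equivalent to $\Pi$. Thus, $P^s$ is generated by a coherent and symmetric strategy and has the same null sets as a Dirichlet sequence, but it does not come from any prior.
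\end{ex}

\section{Asymptotics}\label{asy}

For $\sigma\in\Sigma$, Lemma \ref{girs} with $g'=0$ gives
\begin{gather*}
\sup_{x\in S^n}\,\norm{P_\sigma^x-P_\beta^x}=O(n^{-1/2}).
\end{gather*}
Hence, the martingale posterior merges in total variation with the Dirichlet posterior, whatever the data are. For the strategy satisfying \eqref{every}, it also follows that
\begin{gather*}
\sigma_n(x)(f)=\beta_n(x)(f)+\frac{b(p)(f)}{n}+o(1/n)
\end{gather*}
whenever $\mu_n(x)\rightarrow p$ and $b(\cdot)(f)$ is continuous at $p$. Thus, the field is the correction of order $1/n$ which the forecaster applies to the Dirichlet rule.

In the rest of this section, we return to Section \ref{est}: $S$ is compact, and $\Phi$ is regular and satisfies the conditions of Theorem \ref{main1}. We first show that the martingale posterior reproduces the sampling variance of the estimator.

\begin{thm}\label{bvm}
Let $\sigma$ be as in condition (d) of Theorem \ref{main1}. Suppose the data are i.i.d. with law $q\in\cQ$. Fix a bounded measurable $g$ and let
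\begin{gather*}
V=\int\Bigl(\bigl\{T(q)(\delta_y-q)\bigr\}(g)\Bigr)^2\,q(dy).
\end{gather*}
Then $\sqrt{n}\,\{\sigma_n(g)-q(g)\}\rightarrow\mathcal{N}(0,V)$ in distribution. Moreover, with $x=(X_1,\ldots,X_n)$, the law of $\sqrt{n}\,\{\mu(g)-\sigma_n(x)(g)\}$ under $P_\sigma^x$ converges weakly to $\mathcal{N}(0,V)$ a.s. In particular, if $V>0$, equal-tailed credible intervals for $\mu(g)$ are asymptotically exact confidence intervals for $q(g)$.
\end{thm}

\begin{proof}
Let $w_j=q+(j/n)(\mu_j-q)$, with $w_0=q$. Since $\Phi(q)=q$,
\begin{gather*}
\Phi(\mu_n)-q=\frac1n\sum_{j=0}^{n-1}T(w_j)(\delta_{X_{j+1}}-q)+O(1/n).
\end{gather*}
Evaluated at $g$, the summands are bounded martingale differences. Their conditional variances tend to $V$ uniformly in $j$ a.s., because $w_j\rightarrow q$ uniformly in $j\le n$ a.s. The martingale central limit theorem and (d) give the first claim.

Next, fix a data sequence with $\mu_n(x)\rightarrow q$ and work under $P_\sigma^x$. Let
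\begin{gather*}
D_k=\bigl\{T(\mu_k)(\delta_{X_{k+1}}-\sigma_k)\bigr\}(g).
\end{gather*}
By \eqref{id1} and (d), the increment of $\Phi(\mu_k)(g)$ is $D_k/(k+1)+O(k^{-2}\log k)$. Because of \eqref{cid},
\begin{gather*}
\mu(g)-\sigma_n(x)(g)=\sum_{k\ge n}\frac{D_k}{k+1}+O(\log n/n).
\end{gather*}
The $D_k$ are bounded martingale differences. Their conditional variances are $W(\mu_k)+O(\log k/k)$, where $W(p)$ is the variance of $\Phi_1(p,\cdot)(g)$ under $\Phi(p)$. The function $W$ is continuous and $W(q)=V$. By Lemma \ref{lln}, $\sup_{k\ge n}E^x\abs{W(\mu_k)-V}\rightarrow 0$. Since $n\sum_{k\ge n}(k+1)^{-2}\rightarrow 1$, the martingale central limit theorem gives the second claim. The last one follows from the convergence of quantiles.
\end{proof}

Finally, we determine when the logarithm in Theorem \ref{main1} can be removed.

\begin{thm}\label{sharp}
There is a coherent strategy with $\sup_x\norm{\sigma_n(x)-\Phi(\mu_n(x))}=O(1/n)$ if and only if $v(q)=0$ for all $q\in\cQ$. In this case, it can be taken symmetric. The condition fails in Example \ref{hw}.
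\end{thm}

\begin{proof}
If $v=0$ on $\cQ$, then $v(p)=T(p)v(\Phi(p))=0$ for all $p$. Thus $B_n$ is bounded, and the strategy built in the proof of Theorem \ref{main1} has error $O(1/n)$.

Conversely, let $\sigma$ be coherent with $\Delta_k:=\sigma_k-\Phi(\mu_k)=O(1/k)$. In the notation of Lemma \ref{stab}, Taylor's formula and \eqref{id1} give $\rho_k=h(\mu_k)/k^2+O(k^{-3})$. Fix $q\in\cQ$ and an integer $\Lambda\ge 2$. Use \eqref{block} with $m=\Lambda n$ and with $x\in S^n$ such that $\mu_n(x)\rightarrow q$, and apply the operator $n\,T(q)$ to both sides. Since $n\,T(q)U_k=k\,T(q)+o(n)$, Lemma \ref{lln} with $G=h$ yields
\begin{gather*}
T(q)\bigl\{n\,\Delta_n(x)-m\,E^x\Delta_m\bigr\}=v(q)\log\Lambda+o(1).
\end{gather*}
The left-hand side is bounded by a constant which does not depend on $\Lambda$. Hence, $v(q)=0$.

In Example \ref{hw}, let $q=f_t$ with $0<t<1$, and denote $t$-derivatives by a dot. Since $q(\dot\psi)=2$, one obtains $D\theta[\xi]=-\xi(\psi)/2$, and $D^2\theta[\xi,\zeta]=\xi(\psi)\,\zeta(\dot\psi)/4$ whenever $\zeta(\psi)=0$. For $\zeta=J\xi_y=\xi_y+\psi(t,y)\dot f_t/2$, we have $\zeta(\psi)=0$ and
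\begin{gather*}
\zeta(\dot\psi)=a(2t-y)-a\,\psi(t,y)=-a^2\chi(t,y).
\end{gather*}
Under $q$, the function $\chi$ is orthogonal to $2t-y$ and has second moment $t^2(1-t)^2$. By \eqref{vq},
\begin{gather*}
v(q)=-\frac{a^2}{4}\,q(\psi\chi)\,\dot f_t=-\frac{a^3\,t^2(1-t)^2}{4}\,\dot f_t\ne 0.\qedhere
\end{gather*}
\end{proof}

\section{Some open problems}

The following questions are not settled here.

\begin{itemize}
\item Regularity is a global condition, and under (b) it forces $T(q)$ to have finite rank. It excludes estimators which switch between several roots of an equation, and those whose derivatives blow up. For finite $S$, does (b) still imply that $\Phi$ is learned by a coherent and symmetric strategy when $\Phi$ is only continuous?

\item Theorem \ref{main2} depends on the identity \eqref{mart}, which is special to Dirichlet sequences. Is there a similar correspondence around Pitman-Yor sequences or Dirichlet mixtures?

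\item The strategy of Example \ref{gauss} satisfies (i)-(ii) and also has a simple recursive update, as required in \cite{BDLPR}. It would be useful to identify all strategies with these three properties.
\end{itemize}

\end{document}
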